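\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\strue}{\sigma_{\mathrm{true}}}

\begin{document}

\title[Short Proofs for Line-Embeddings of Graphons]
{Short Proofs for the Reconstruction of Line-Embeddings of Graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ vertices at independent uniform points of $[0,1]$, and join each pair
with a probability that decays with their distance. Janssen and Smith showed
that, for a large class of such graphon models, the order of the points can be
recovered from the graph in polynomial time with error $\sqrt n\log(n)^5$, and
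with error $n^\epsilon$ if the graphon drops sharply to zero. We give short,
self-contained proofs of both guarantees, using simpler algorithms and no tools
beyond the Chernoff and Hoeffding bounds. The first algorithm sorts the vertices
by distance in an auxiliary graph, and has error $O(\sqrt n\log n)$ under a
weaker assumption. The second adds two greedy sweeps and has error
$O(\log(n)^4)$, which confirms the polylogarithmic rate conjectured by Janssen
and Smith.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we revisit a noisy version of the \emph{seriation problem}, in
which objects must be put in order using only their pairwise similarities. The
similarities are the edges of a random graph. Fix a \emph{graphon}, that is, a
symmetric measurable function $w:[0,1]^2\to[0,1]$. Give the vertices
$V=\{1,\dots,n\}$ independent uniform positions $U_1,\dots,U_n\in[0,1]$, and then
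join each pair $i,j$ independently with probability $w(U_i,U_j)$. The result is
denoted $G\sim w$. The graphon is \emph{diagonally increasing} if
$w(x,y)\le\min\{w(x,z),w(z,y)\}$ whenever $x<z<y$. The example to keep in mind is
\begin{equation}\label{eq:step}
w(x,y)=\begin{cases}p,&|x-y|<d,\\ q,&|x-y|\ge d,\end{cases}
\qquad p>q .
\end{equation}
The positions are hidden, and the question is: \textbf{how well can their order
be read off from $G$?}

Janssen and Smith \cite{JS} gave two answers. Their Theorem 1 recovers the rank
of every vertex to within $\sqrt n\log(n)^5$, for a nonparametric class of
graphons. Their Theorem 2 lowers this to $n^\epsilon$, for any $\epsilon>0$, when
the graphon also has sharp boundaries, as \eqref{eq:step} does for $q=0$. The
first proof orders many small random subgraphs by unit interval graph
recognition, aligns the orders, merges them by voting and then refines the
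result. The second runs a further refinement along a nested sequence of
subgraphs. We show that all of these steps can be avoided.

\subsection{High-Level Description of the Algorithms}

The first result takes two steps.
\begin{enumerate}
\item Join $i$ and $j$ in an auxiliary graph if they have nearly the same number
of common neighbours with every third vertex. Up to constant factors, this joins
the pairs with $|U_i-U_j|\le\log(n)/\sqrt n$.
\item Sort the vertices by their distance from one end of a diameter of this
graph. This works because a path has to pass close to every vertex that lies
between its endpoints.
\end{enumerate}
For sharp boundaries we set half of the edges aside and take two more steps.
\begin{enumerate}\setcounter{enumi}{2}
\item Starting from the left end, list the vertices greedily, always choosing one
that brings the fewest new neighbours. A vertex well to the right of the list
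would bring too many, so the list advances in steps of size $O(\log(n)^2/n)$.
\item Restore the missing edges, and record when each vertex $k$ first has a
neighbour in the list. This happens just after the list passes $U_k-d$, so these
times order the right half of the vertices. A sweep from the right end orders the
left half.
\end{enumerate}

\subsection{Basic Notation}

We use the success criteria of \cite{JS}. An event holds \emph{with extreme
probability} (w.e.p.) if, for some $c_1,c_2>0$ and all large $n$, it fails with
probability at most $n^{-c_1\log(n)^{c_2}}$. Our failure probabilities are all
$e^{-\Omega(\log(n)^2)}$, so we freely take union bounds over polynomially many
events. Throughout, $n$ is large and implied constants do not depend on $n$.

An \emph{ordering} is a bijection $\sigma:V\to\{1,\dots,n\}$, and its
\emph{reverse} is $n+1-\sigma$. The true ordering is
$\strue(i)=|\{j:U_j\le U_i\}|$. It can only be recovered up to reversal.

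\begin{defn}[Ordering Error]
An ordering $\sigma$ has \emph{error at most $D$} if, for $\sigma_*$ equal either
to $\strue$ or to its reverse, $\sigma(i)<\sigma(j)$ whenever
$\sigma_*(j)-\sigma_*(i)>D$. In particular, $|\sigma(i)-\sigma_*(i)|\le D$ for
all $i$.
\end{defn}

The \emph{square} of $w$ is the graphon
\[
W(x,y)=\int_0^1w(x,u)\,w(y,u)\,du .
\]

\subsection{Two Simple Assumptions}

\begin{assumption}\label{as:main}
We have $w(x,y)=f(|x-y|)$ for a non-increasing $f:[0,1]\to[0,1]$. There are
constants $c\ge0$ and $0<d<1/2$ such that $f>c$ on $[0,d)$ and $f=c$ on $(d,1]$.
\end{assumption}

\begin{assumption}[Sharp Boundaries]\label{as:sharp}
Assumption \ref{as:main} holds with $c=0$, and $f\ge\delta$ on $[0,d)$ for some
$\delta>0$.
\end{assumption}

\begin{remark}\label{rem:compare}
These assumptions follow from those of Theorems 1 and 2 of \cite{JS},
respectively. Assumption 1.5 of \cite{JS} asks that $w(x,y)=f(|x-y|)$, with $f$
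non-increasing and equal to $c$ on $[d,1]$ for some $d<1/2$. It also asks for a
number $\alpha$, supplied to the algorithm, with
\begin{equation}\label{eq:alpha}
\inf_{0\le s\le d}W(0,s)>\alpha>W\Big(\frac{1-d'}2,\frac{1+d'}2\Big),
\qquad d'=\min\{1/2,2d\}.
\end{equation}
If $f=c$ almost everywhere, both ends of \eqref{eq:alpha} equal $c^2$. Hence
$\sup\{t:f(t)>c\}$ is positive, and it serves as $d$ in Assumption \ref{as:main}.
We make no other use of \eqref{eq:alpha}. Assumption 1.8 of \cite{JS} adds that
$w$ takes values in $\{0\}\cup(\delta,1]$, and that the zero sets of its rows are
separated. The latter requires $w$ to vanish somewhere, so $c=0$ and Assumption
\ref{as:sharp} holds.
\end{remark}

\subsection{Main Results}

The algorithms in the next two theorems are stated in Section \ref{sec:alg}.
Their only input is the graph.

\begin{thm}[Reconstruction for General Graphons]\label{thm:main}
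Let $w$ satisfy Assumption \ref{as:main} and let $G\sim w$ have $n$ vertices.
Then w.e.p.\ the output of Algorithm \ref{alg:main} has error $O(\sqrt n\log n)$.
\end{thm}

\begin{thm}[Reconstruction with Sharp Boundaries]\label{thm:sharp}
Let $w$ satisfy Assumption \ref{as:sharp} and let $G\sim w$ have $n$ vertices.
Then w.e.p.\ the output of Algorithm \ref{alg:sharp} has error $O(\log(n)^4)$.
\end{thm}

For large $n$ these errors are below $\sqrt n\log(n)^5$ and $n^\epsilon$,
respectively. Theorem 3 of \cite{JS} extends the first bound to graphons that
need not be functions of $|x-y|$. We recover that extension too, as Theorem
\ref{thm:weak}.

\begin{remark}[Scope]
The theorems of \cite{JS} are phrased as guarantees for particular algorithms. We
prove the guarantees for simpler algorithms, and make no claim about the output
of the original ones. Corollary 1.10 and Remarks 4.1 of \cite{JS} point out that
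the refinement used there also applies to graphons that are not functions of
$|x-y|$. We do not analyze our sweeps in that setting.
\end{remark}

\subsection{Running Time}

All of our algorithms use $O(n^3)$ operations. This pays for squaring the
adjacency matrix, comparing all pairs of rows, and finding all shortest paths. A
greedy sweep takes $O(n^2)$ operations if the counts of new neighbours are kept
up to date.

\subsection{Main Contributions and Related Work}

Our main contribution is the brevity of the proofs, but the statements also
improve.
\begin{enumerate}
\item Theorem \ref{thm:main} does not need \eqref{eq:alpha}. It covers every
graphon \eqref{eq:step} with $0<d<1/2$, including the case $p=1/3$, $q=1/6$,
$d=0.3$ from Appendix A of \cite{JS}, for which no $\alpha$ exists.
\item Theorem \ref{thm:sharp} gives the polylogarithmic error conjectured in
Remark 1.11 of \cite{JS}. We are not aware of an earlier proof.
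\end{enumerate}

\subsubsection{Seriation}
From \cite{JS} we keep two ideas: counting common neighbours removes noise, and a
sharp boundary carries very fine information about the order. Janssen, Lin and
Smith \cite{JLS} extend the iterative refinement of \cite{JS} to boundaries with
polynomial decay, again with a loss of $n^\epsilon$. Spectral methods are
analyzed under other assumptions in \cite{NS,RJK}, and minimax rates for
bi-Lipschitz models on the circle are found in \cite{GIV}.

The methods closest to Algorithm \ref{alg:main} are those of Issartel, Giraud and
Verzelen \cite{IGV} and of Berenfeld, Carpentier and Verzelen \cite{BCV}. Both
build a neighbourhood graph from estimated distances between rows. They then
delete balls from this graph and assemble an order from the components that
remain. Both estimate the Euclidean distance between rows. In \cite{IGV} this
distance must obey a Lipschitz bound, which fails for \eqref{eq:step}, and in
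\cite{BCV} it leads to a bound in Frobenius norm. The generic ordering theorem of
\cite{BCV} allows other distances. Given our Lemma \ref{lem:lip} and suitably
tuned radii, it could replace our sorting step, though sorting is quicker to
analyze.

The statistic in \eqref{eq:test} is due to Zhang, Levina and Zhu \cite{ZLZ}, and
is used in \cite{IGV} to select nearest neighbours. The observation that drives
our proof is that, under Assumption \ref{as:main}, it estimates $|U_i-U_j|$ up to
constant factors, even when $f$ has jumps or flat parts.

\subsubsection{Shortest Paths and Matrix Reordering}
Ordering by distance from a peripheral vertex is a classical heuristic for
bandwidth reduction \cite{CM,GPS}. Extending local distances along shortest paths
is the idea behind Isomap \cite{TSL}; see \cite{ACPV} for latent position graphs.
The greedy rule in our sweep is essentially King's heuristic for profile
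reduction \cite{King}. Setting edges aside is the usual two-round exposure of
random graph theory.

\subsection{Paper Guide}

Section \ref{sec:alg} states the algorithms. Section \ref{sec:main} proves
Theorems \ref{thm:main} and \ref{thm:weak}, and Section \ref{sec:sharp} proves
Theorem \ref{thm:sharp}. Appendix \ref{app:lip} contains our one calculation with
$W$, and Appendix \ref{app:conc} contains the routine concentration bounds.

\section{Algorithms}\label{sec:alg}

\subsection{Further Notation}

Let $N(i)$ be the neighbourhood of $i$ in $G$, and set
\[
M(i,j)=\frac{|N(i)\cap N(j)|}{n-2},\qquad
\tau=\frac{\log n}{\sqrt n},\qquad \lambda=\frac{\log(n)^2}{n}.
\]
All ties are broken by vertex label.

\subsection{Algorithm for Theorem \ref{thm:main}}

Let $\Gamma$ be a graph on $V$ with positive edge lengths, and let $\rho$ be its
shortest-path metric. The procedure \textit{DistanceSort}$(\Gamma)$ chooses $a,b$
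maximizing $\rho(a,b)$, and returns the vertices in increasing order of
$\rho(a,\cdot)$. If $\Gamma$ is disconnected, it returns the identity ordering.

\begin{algo}[Main Algorithm]\label{alg:main}
The input is $G$.
\begin{enumerate}
\item Form $\Gamma$ by joining $i\ne j$ with an edge of length $1$ whenever
\begin{equation}\label{eq:test}
\widehat\Delta(i,j):=\max_{k\ne i,j}|M(i,k)-M(j,k)|\le5\tau .
\end{equation}
\item Return \textit{DistanceSort}$(\Gamma)$.
\end{enumerate}
\end{algo}

\subsection{Algorithm for Theorem \ref{thm:sharp}}

Let $G'$ be a spanning subgraph of $G$, and let $S\subset V$. The procedure
\textit{Sweep}$(S)$ lists the vertices as $v_1,\dots,v_n$, beginning with the
elements of $S$. At each stage, call a vertex \emph{new} if it has no
$G'$-neighbour in the list so far, and append an unlisted vertex with the fewest
new $G'$-neighbours. The procedure returns the times
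\[
T(k)=\min\{t: v_t\text{ is adjacent to $k$ in }G\},\qquad k\in V,
\]
where $\min\emptyset=\infty$. Note that the list is built from $G'$, while the
times use $G$.

\begin{algo}[Two Sweeps]\label{alg:sharp}
The input is $G$.
\begin{enumerate}
\item Form $G'$ by keeping each edge of $G$ independently with probability $1/2$.
\item Let $\sigma_0$ be the output of Algorithm \ref{alg:main} on $G'$. Let $S^-$
and $S^+$ be its first and its last $m=\lceil n^{2/3}\rceil$ vertices.
\item Set $T^-=\textit{Sweep}(S^-)$ and $T^+=\textit{Sweep}(S^+)$. Let $R$
consist of the last $\lceil n/2\rceil$ vertices in increasing order of $T^-$.
\item Return $V\setminus R$ in decreasing order of $T^+$, followed by $R$ in
increasing order of $T^-$.
\end{enumerate}
\end{algo}

\section{Proof of Theorem \ref{thm:main} and of Its Non-Uniform Version}
\label{sec:main}

\subsection{Properties of Typical Samples}

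We say that a vertex $i$ lies in an interval $J$ if $U_i\in J$, and write $|J|$
for the length of $J$. The following lemma is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:typical}
For any graphon, the following hold w.e.p.
\begin{enumerate}
\item[(a)] Every interval $J\subset[0,1]$ with $|J|\ge\lambda$ contains between
$n|J|/2$ and $2n|J|$ vertices.
\item[(b)] $|M(i,j)-W(U_i,U_j)|\le\tau$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

An ordering has \emph{precision} $\eta$ if it, or its reverse, puts $i$ before
$j$ whenever $U_j-U_i>\eta$. Part (a) has two consequences.
\begin{enumerate}
\item[(P1)] For $\lambda\le\eta\le1$, precision $\eta$ implies error at most
$2n\eta$. Indeed, two vertices whose ranks differ by more than $2n\eta$ cannot
lie in an interval of length $\eta$.
\item[(P2)] For $s\ge2\lambda$, any $i,j$ are linked by a sequence of vertices
with monotone positions that takes at most $2|U_i-U_j|/s+1$ steps, each of size
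at most $s$. Indeed, we can advance by between $s/2$ and $s$ until $j$ is within
reach.
\end{enumerate}

\subsection{Analysis of \textit{DistanceSort}}

Sorting succeeds as soon as $\rho$ is nearly additive along the line.

\begin{lemma}\label{lem:sort}
Suppose that $\Gamma$ is connected and that, for some $\kappa,\theta>0$ and all
$i,j,k$ with $U_i\le U_j\le U_k$,
\[
\rho(i,j)\ge\kappa\,(U_j-U_i)\qquad\text{and}\qquad
\rho(i,j)+\rho(j,k)\le\rho(i,k)+\theta .
\]
Then \textit{DistanceSort}$(\Gamma)$ has precision $2\theta/\kappa$.
\end{lemma}

\begin{proof}
Reflecting the positions if necessary, assume $U_a<U_b$. Let
$U_j-U_i>2\theta/\kappa$, so that $\rho(i,j)>2\theta$. If $U_a\le U_i$, then
\[
\rho(a,j)\ge\rho(a,i)+\rho(i,j)-\theta>\rho(a,i).
\]
If $U_i<U_a$, then $\rho(i,a)+\rho(a,b)\le\rho(i,b)+\theta\le\rho(a,b)+\theta$.
Hence $\rho(a,i)\le\theta$, while $\rho(a,j)\ge\rho(i,j)-\rho(a,i)>\theta$. In
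both cases $i$ is put before $j$.
\end{proof}

\subsection{Analysis of Algorithm \ref{alg:main} and Proof of Theorem
\ref{thm:main}}

The population version of $\widehat\Delta$ is the pseudometric
\[
\Delta(x,y)=\sup_{z\in[0,1]}|W(x,z)-W(y,z)|.
\]
We use only one property of the graphon, which is checked in Appendix
\ref{app:lip}.

\begin{lemma}\label{lem:lip}
Under Assumption \ref{as:main}, there is $\beta>0$ such that
\[
\beta|x-y|\le\Delta(x,y)\le2|x-y|\qquad\text{for all }x,y\in[0,1].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume the conclusions of Lemma \ref{lem:typical}. By Lemma \ref{lem:lip} and
symmetry, $W$ is $2$-Lipschitz in each variable. By (a), every $z\in[0,1]$ is
within $\lambda$ of some $U_k$ with $k\ne i,j$. Together with (b), this gives
\[
|\widehat\Delta(i,j)-\Delta(U_i,U_j)|\le2\tau+4\lambda\le3\tau .
\]
With $K=8/\beta$, Lemma \ref{lem:lip} now shows that, for $i\ne j$,
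\begin{equation}\label{eq:sandwich}
|U_i-U_j|\le\tau\quad\Longrightarrow\quad ij\in E(\Gamma)
\quad\Longrightarrow\quad|U_i-U_j|\le K\tau .
\end{equation}
By \eqref{eq:sandwich} and (P2),
\[
\frac{|U_i-U_j|}{K\tau}\le\rho(i,j)\le\frac{2|U_i-U_j|}{\tau}+1 .
\]
Let $U_i\le U_j\le U_k$. A shortest path from $i$ to $k$ moves by at most $K\tau$
at each step, so it visits a vertex $v$ with $|U_v-U_j|\le K\tau$. Then
$\rho(v,j)\le2K+1$, and
\[
\rho(i,j)+\rho(j,k)\le\rho(i,v)+\rho(v,k)+2\rho(v,j)\le\rho(i,k)+4K+2 .
\]
Lemma \ref{lem:sort} applies with $\kappa=1/(K\tau)$ and $\theta=4K+2$. The
output has precision $O(\tau)$, and by (P1) its error is
$O(n\tau)=O(\sqrt n\log n)$.
\end{proof}

\subsection{Graphons Without a Uniform Embedding}

This subsection is not needed for Theorems \ref{thm:main} and \ref{thm:sharp}.
Fix $\alpha\in(0,1)$ and put $I(x)=\{z\in[0,1]:W(x,z)>\alpha\}$. The conditions
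below are contained in Assumptions 3.5 of \cite{JS}. The ``split'' condition
imposed there is not needed.

\begin{assumption}\label{as:weak}
There are $A>0$ and $\epsilon\in(0,1)$ such that, for all $x,y\in[0,1]$:
\begin{enumerate}
\item the graphon $\mathbf 1_{\{W>\alpha\}}$ is diagonally increasing;
\item $\Vol\{z:|W(x,z)-\alpha|\le t\}\le At$ for all $0<t<\epsilon$;
\item $W(x,y)>\alpha$ if $|x-y|\le\epsilon$;
\item $\Vol(I(x)\triangle I(y))\ge\epsilon|x-y|$.
\end{enumerate}
\end{assumption}

Only the auxiliary graph changes. Let $\xi=\tau\log n$ and
$H_i=\{k\ne i:M(i,k)>\alpha\}$. Form $\Gamma_\alpha$ by joining $i\ne j$ whenever
$|H_i\cap H_j|>\xi n$, with an edge of length $|H_i\triangle H_j|/n+\xi$.

\begin{thm}[Reconstruction Without a Uniform Embedding]\label{thm:weak}
Let $w$ and $\alpha$ satisfy Assumption \ref{as:weak} and let $G\sim w$ have $n$
vertices. Then w.e.p.\ \textit{DistanceSort}$(\Gamma_\alpha)$ has error
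$O(\sqrt n\log(n)^2)$.
\end{thm}

We need one more bound from Appendix \ref{app:conc}.

\begin{lemma}\label{lem:volumes}
Under Assumption \ref{as:weak}, w.e.p.\ for all $i\ne j$ the numbers
$|H_i\cap H_j|/n$ and $|H_i\triangle H_j|/n$ are within $\xi$ of
$\Vol(I(U_i)\cap I(U_j))$ and $\Vol(I(U_i)\triangle I(U_j))$, respectively.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
By conditions (1) and (3), $I(x)$ is an interval containing $x$, and both of its
endpoints are non-decreasing in $x$. Let $\phi(x)$ be the sum of these endpoints.
Then
\[
\epsilon|x-y|\le\Vol(I(x)\triangle I(y))\le|\phi(x)-\phi(y)|,
\]
with equality on the right whenever $I(x)$ and $I(y)$ meet.

Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:volumes}, and
write $\phi_i=\phi(U_i)$. If $ij$ is an edge of $\Gamma_\alpha$, then $I(U_i)$
and $I(U_j)$ meet, so its length is between $|\phi_i-\phi_j|$ and
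$|\phi_i-\phi_j|+2\xi$. If $|U_i-U_j|\le\epsilon$, then $U_i$ and $U_j$ lie in a
subinterval of $[0,1]$ of length $\epsilon>2\xi$. By (3) this subinterval is
contained in $I(U_i)\cap I(U_j)$, so $ij$ is an edge. Since $\phi$ is monotone,
(P2) with $s=\epsilon$ gives
\[
|\phi_i-\phi_j|\le\rho(i,j)\le|\phi_i-\phi_j|+2\xi(2/\epsilon+1)
\qquad\text{for all }i,j .
\]
Thus Lemma \ref{lem:sort} applies with $\kappa=\epsilon$ and
$\theta=4\xi(2/\epsilon+1)$. By (P1), the error is $O(n\xi)$.
\end{proof}

\section{Error Reduction by Greedy Sweeps}\label{sec:sharp}

\subsection{Setup}

Let $w$ satisfy Assumption \ref{as:sharp}, and let $\mathcal F$ be the
$\sigma$-algebra generated by the positions and $G'$. It determines $\sigma_0$
and both lists. Given $\mathcal F$, the edges of $G$ are independent. A pair with
$w(U_i,U_j)=p$ is an edge of $G$ with conditional probability $1$ if it is an
edge of $G'$, and $p/(2-p)$ otherwise. In particular,
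\begin{equation}\label{eq:sprinkle}
\mathbb P[\,ij\in E(G)\mid\mathcal F\,]\ge\delta/2
\qquad\text{if }i\ne j\text{ and }|U_i-U_j|<d .
\end{equation}

Let $J_v=(U_v-d,U_v+d)\cap(0,1)$, which has length at least $d$. The next lemma
is proved in Appendix \ref{app:conc}.

\begin{lemma}\label{lem:nbrs}
W.e.p., every vertex $v$ has at least $\delta n|J|/4$ $G'$-neighbours in every
interval $J\subset J_v$ with $|J|\ge\lambda$.
\end{lemma}

The graph $G'$ is a sample from $w/2$, which satisfies Assumption \ref{as:main}.
By Theorem \ref{thm:main}, $\sigma_0$ has error $O(\sqrt n\log n)$ w.e.p. For the
rest of the section we condition on $\mathcal F$, and assume this bound together
with the conclusions of Lemmas \ref{lem:typical}(a) and \ref{lem:nbrs}. Replacing
every $U_i$ by $1-U_i$ affects none of these statements, so we may assume that
$\sigma_0$ is close to $\strue$ and not to its reverse.

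The vertices in $[0,\lambda]$ have true rank at most $2\log(n)^2$, and those in
$S^-$ have true rank at most $2n^{2/3}$. Hence
\begin{equation}\label{eq:seed}
\{i:U_i\le\lambda\}\subset S^-\subset\{i:U_i\le4n^{-1/3}\}.
\end{equation}
Fix a constant $\gamma\in(d,1/2)$, and set
\[
\mu=9\lambda/\delta,\qquad L=\lceil\log(n)^2\rceil,\qquad \eta=(L+1)\mu .
\]

\subsection{Analysis of \textit{Sweep}}

Let $v_1,\dots,v_n$ be the list built from $S^-$, and let
$F_t=\max_{s\le t}U_{v_s}$ be its front at time $t$.

\begin{lemma}[The Front Moves Slowly]\label{lem:front}
If $m\le t<n$ and $F_t\le1-d-\mu$, then $F_{t+1}\le F_t+\mu$.
\end{lemma}

\begin{proof}
Let $i$ be the leftmost unlisted vertex. By \eqref{eq:seed}, $U_i>\lambda$. If
$U_k\le U_i+d-\lambda$, then the left endpoint of $J_k$ is at most $U_i-\lambda$.
By Lemma \ref{lem:nbrs}, $k$ then has a $G'$-neighbour to the left of $i$, so $k$
is not new. The new $G'$-neighbours of $i$ therefore lie in
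$(U_i+d-\lambda,U_i+d]$, and there are at most $2n\lambda$ of them.

Now let $U_v>F_t+\mu$. The right endpoint of $J_v$ is at least $F_t+d+\mu$, and
every vertex to the right of $F_t+d$ is new. By Lemma \ref{lem:nbrs}, $v$ has at
least $\delta n\mu/4>2n\lambda$ new $G'$-neighbours. So the sweep does not
choose $v$.
\end{proof}

\begin{lemma}[One Sweep Orders One Half]\label{lem:half}
W.e.p., $T^-(i)<T^-(j)$ for all $i,j$ with $U_j-U_i>\eta$ and $U_j\ge\gamma$.
\end{lemma}

\begin{proof}
Fix such $i,j$ and put $y=U_j-d\in[\gamma-d,1-d]$. Let $P$ be the longest initial
segment of the list that lies in $[0,y)$. Vertex $j$ has no neighbour in $P$, so
it suffices to show that $i$ has one in $G$.

We claim that $P$ meets every interval $(x,x+\mu]\subset(4n^{-1/3},y)$. Let
$v_{t+1}$ be the first listed vertex to the right of $x$, which exists by Lemma
\ref{lem:typical}(a). Then $t\ge m$ by \eqref{eq:seed}, and $F_t\le x\le1-d-\mu$.
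Lemma \ref{lem:front} gives $F_{t+1}\le x+\mu<y$. So $v_{t+1}$ belongs to $P$ and
lies in $(x,x+\mu]$, as claimed.

Since $y-(U_i-d)>\eta$, $y\ge\gamma-d$ and $\eta=o(1)$, the interval
\[
(U_i-d,\,U_i+d)\cap(4n^{-1/3},\,y)
\]
has length greater than $\eta=(L+1)\mu$. By the claim, it contains at least $L$
vertices of $P$ other than $i$. These are determined by $\mathcal F$, so by
\eqref{eq:sprinkle} the probability that none is adjacent to $i$ in $G$ is at
most $(1-\delta/2)^L$. A union bound over $i,j$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

By Lemma \ref{lem:half} and its mirror image, w.e.p.\ every pair with
$U_j-U_i>\eta$ satisfies
\begin{equation}\label{eq:both}
U_j\ge\gamma\ \Longrightarrow\ T^-(i)<T^-(j),\qquad
U_i\le1-\gamma\ \Longrightarrow\ T^+(i)>T^+(j).
\end{equation}
Since $\gamma<1/2$, Hoeffding's inequality for the positions lets us also assume
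that $(\gamma+\eta,1]$ and $[0,1-\gamma-\eta)$ each contain more than $n/2$
vertices. In increasing order of $T^-$, a vertex in $[0,\gamma)$ is then followed
by more than $n/2$ vertices, and a vertex in $(1-\gamma,1]$ is preceded by more
than $n/2$. Hence $R$ lies in $[\gamma,1]$ and $V\setminus R$ lies in
$[0,1-\gamma]$.

Let $U_j-U_i>\eta$. If $i\in R$, then $T^-(i)<T^-(j)$ by \eqref{eq:both}, so
$j\in R$ and $j$ follows $i$. If $i\notin R$, then $T^+(i)>T^+(j)$, so $j$ follows
$i$ whether or not $j\in R$. The output has precision $\eta$, and by (P1) its
error is at most $2n\eta=O(\log(n)^4)$. \qed

\appendix

\section{Proof of Lemma \ref{lem:lip}}\label{app:lip}

Write $w(x,u)=c+g(u-x)$, where $g:\mathbb R\to[0,1]$ is even, non-increasing on
$[0,\infty)$, positive on $(-d,d)$ and zero outside $[-d,d]$. Let $x<y$ and
$s=y-x$.

Each level set $\{g>t\}$, $0<t<1$, is an interval, so it differs from its
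translate by $s$ in measure at most $2s$. Integrating over $t$ gives the upper
bound:
\[
\Delta(x,y)\le\int_{\mathbb R}|g(u-y)-g(u-x)|\,du\le2s .
\]

For the lower bound, suppose first that $y\le1-d$, and take $z=y+d$. Then
\begin{align*}
W(y,z)-W(x,z)&=\int_0^1\big(g(u-y)-g(u-x)\big)\big(c+g(u-z)\big)\,du\\
&=c\int_{-y}^{-x}g(t)\,dt+\int_0^d\big(g(t)-g(t+s)\big)\,g(d-t)\,dt .
\end{align*}
Both integrands in the last line are non-negative. Keeping only $t\ge d/2$ in the
second integral, we get
\[
\Delta(x,y)\ge g(d/2)\int_{d/2}^{d}\big(g(t)-g(t+s)\big)\,dt
=g(d/2)\int_{d/2}^{d/2+s}g(t)\,dt .
\]
This is at least $g(3d/4)^2\min\{s,d/4\}\ge g(3d/4)^2\,sd/4$. The case $x\ge d$
follows by reflection.

It remains to consider $(x,y)\in[0,d]\times[1-d,1]$. Taking $z=x$ and $z=y$,
\[
2\Delta(x,y)\ge W(x,x)-2W(x,y)+W(y,y)=\int_0^1\big(w(x,u)-w(y,u)\big)^2du .
\]
The integral is positive, because $w(x,u)>c=w(y,u)$ for $0<u<\min\{d,1-2d\}$. By
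the upper bound and the triangle inequality, $\Delta$ is continuous. It therefore
has a positive minimum on this compact rectangle, which suffices since $s\le1$.
\qed

\section{Concentration Bounds: Proofs}\label{app:conc}

For a binomial variable $X$ with $r$ trials, we use the bounds of Chernoff and
Hoeffding (see \cite{BLM}) in the forms
\[
\mathbb P\big[|X-\mathbb EX|>\mathbb EX/10\big]\le2e^{-\mathbb EX/300},\qquad
\mathbb P\big[|X-\mathbb EX|>tr\big]\le2e^{-2rt^2}.
\]

\begin{proof}[Proof of Lemmas \ref{lem:typical} and \ref{lem:nbrs}]
Cut $[0,1]$ into $\lceil10/\lambda\rceil$ cells of equal length $h$, so that
$h\le\lambda/10$ and $nh=\Theta(\log(n)^2)$. An interval $J\subset[0,1]$ with
$|J|\ge\lambda$ contains cells of total length at least $0.8|J|$, and is covered
by cells of total length at most $1.2|J|$. By Chernoff's bound, w.e.p.\ every
cell contains between $0.9nh$ and $1.1nh$ vertices. This gives Lemma
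\ref{lem:typical}(a).

Given $U_i$ and $U_j$, the variable $|N(i)\cap N(j)|$ is binomial with $n-2$
trials and success probability $W(U_i,U_j)$. Hoeffding's bound with $t=\tau$
gives Lemma \ref{lem:typical}(b).

In the setting of Lemma \ref{lem:nbrs}, condition on $U_v$. The number of
$G'$-neighbours of $v$ in a cell contained in $J_v$ is binomial with mean at
least $(n-1)h\delta/2$. W.e.p.\ all of these numbers are at least $0.4\,\delta nh$,
and we sum over the cells contained in $J$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volumes}]
Let $H_i^*=\{k\ne i:U_k\in I(U_i)\}$. Given $U_i$ and $U_j$, Hoeffding's bound
shows that w.e.p.\ $|H_i^*\cap H_j^*|/n$ and $|H_i^*\triangle H_j^*|/n$ are within
$2\tau$ of the stated volumes. By Lemma \ref{lem:typical}(b), w.e.p.\ every
$k\in H_i\triangle H_i^*$ has $|W(U_i,U_k)-\alpha|\le\tau$. By condition (2) of
Assumption \ref{as:weak} and Hoeffding's bound given $U_i$, w.e.p.\ at most
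$(A+1)\tau n$ vertices $k\ne i$ have this property. The total discrepancy is thus
at most $2\tau+2(A+1)\tau\le\xi$.
\end{proof}

\end{document}
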